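# The optimal cost of estimating a diffusion-advection process by mobile sensors, and the near-optimality of random waypoint guidance

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to a constant factor, the optimal cost of guiding a team of mobile point sensors that estimate a stochastic diffusion-advection process with Matérn-type forcing. The cost is the integrated trace of the Kalman–Bucy covariance plus a convex mobility cost, minimized over deployment and guidance. Each sensor has its own noise level and mobility cost. For given speeds, the least uncertainty is comparable to the prior variance of the wavenumber–frequency cells that fail an explicit sampling inequality. We prove that no guidance does better, and that independent random waypoint guidance attains this value. The constants do not depend on the number of sensors, their speeds, their noise levels, or the diffusion coefficient, and no logarithm is lost. The proof rests on a new operator inequality for the expected covariance under random, locally dependent observations. In the plane, we obtain sharp laws in the sensor noise, the mobility penalty, and the team size. We also find the exact smoothness threshold at which a heterogeneous team begins to outperform each of its parts by an unbounded factor.

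*Key words:* Infinite-dimensional systems; Mobile sensor networks; Kalman–Bucy filter; Fundamental limits; Randomized guidance.

## 1 Introduction

Robotic vehicles are used to map temperature, salinity, and pollutants, all of which diffuse and drift while they are being measured. Whoever plans such a mission must decide how many vehicles to deploy, how fast they should be, and how precise their instruments must be. These decisions require knowing the accuracy that a given team can reach with the best possible guidance.

For a linear process with Gaussian noise, the usual measure of accuracy is the trace of the covariance operator of the Kalman–Bucy filter. Its minimization over static sensor locations goes back to Bensoussan [1]; see also [19]. For mobile sensors, guidance has been designed by Lyapunov methods [4], by optimizing parametrized tracks [10,11], and by optimal control of the Riccati equation [2].

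Cheng and Paley [3] add a mobility cost to the trace. They prove that an optimal guidance exists and that the optimal values of finite-dimensional approximations converge. They then use simulations to study how performance depends on the sensor noise, the mobility penalty, and the composition of a heterogeneous team. Their trajectories solve the necessary conditions of a nonconvex problem, so the size of the global optimum remains unknown.

The available performance bounds omit at least one of three features: finite speed, measurement noise, or random evolution of the field.

- The convex lower bound of Le Ny, Feron, and Dahleh [9] is approached by arbitrarily fast switching.
- The upper bound of Wang, Agrawal, and Panagou [18] concerns sensor locations that are redrawn at random without a speed constraint.
- Mobile sampling theory [6,12,17] treats bandlimited fields. It includes the Doppler broadening seen by a moving sensor [17] and sampling along random paths [12].
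- For a field that is frozen in time, Dutta et al. [5] construct tours with an approximation factor that depends on the required accuracy. Krieg and Sonnleitner [8] show that random noiseless samples are order-optimal for many Sobolev approximation problems.

This paper treats the three features together. To our knowledge, the order of the optimal cost was not previously known in this setting, even for one sensor.

There are three contributions. First, we give an explicit lower bound on the uncertainty of an arbitrary heterogeneous team under arbitrary guidance (Theorem 3.2). Second, we show that random waypoint guidance attains this bound up to a constant (Theorems 4.1 and 4.2). Coordination and trajectory optimization can therefore improve the cost only by a bounded factor. Third, we derive the dependence on noise, mobility penalty, and team composition (Section 5). For example, one sensor in the plane with noise level $\sigma$ and mobility penalty $\gamma$ has optimal cost of order $\sigma+\gamma^{1/3}$ when the forcing has smoothness greater than one.

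The model differs from that of [3] in several respects. We allow any dimension and any smooth time-dependent flow. On the other hand, we use point sensors, single-integrator vehicles, and forcing of finite smoothness. We also omit state costs and treat the initial locations as design variables.

Section 2 describes the sensors, the process, and the filter. Section 3 formulates the problem and states the lower bound. Section 4 presents the guidance and the main theorem. Section 5 specializes to a single sensor, a homogeneous team, and a heterogeneous team. Section 6 concludes, and the appendices contain the proofs.

## 2 Background

### 2.1 Notation and terminology

The domain is the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$ with $d\ge1$; Remark 4.4 treats Dirichlet boundaries. The time horizon is $[0,1]$. We write $\|\cdot\|$ for an $L^2$ norm, $\|\cdot\|_q$ for the norm of $H^q(\mathbb T)$, and $\mathbb D=\{1,2,4,\dots\}$. The adjoint of $C$ is $C^\star$, and $\preceq$ is the order of quadratic forms. Hilbert spaces are complexified when Fourier series are used.

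Fix a smoothness $s>0$ and a bound $M\ge1$, and put $\beta=s+d/2$. The notation $X\lesssim Y$ means $X\le CY$ with **$C$ depending only on $d$, $s$, and $M$**. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

### 2.2 Dynamics of the mobile sensors

There are $m$ sensors. Sensor $i$ drifts with the flow $\mathbf v$ and is steered by its guidance $p_i\in L^1([0,1];\mathbb R^d)$:
$$\dot\zeta_i=\mathbf v(t,\zeta_i)+p_i(t). \tag{1}$$

**(A1)** The flow belongs to $C([0,1];C^{\lceil\beta\rceil+3}(\mathbb T;\mathbb R^d))$ and has norm at most $M$.

Let $\Phi_t$ be the flow map of $\mathbf v$. The *label* of sensor $i$ is $\xi_i(t)=\Phi_t^{-1}(\zeta_i(t))$. Since $p_i=D\Phi_t(\xi_i)\dot\xi_i$, we have $|p_i|\asymp|\dot\xi_i|$. For a function $f$ of time and space, we write $F(t,x)=f(t,\Phi_t(x))$.

### 2.3 Process and measurements

The process and the measurements satisfy
$$dz=(a\Delta z-\mathbf v\cdot\nabla z)\,dt+dw,\qquad dy_i=z(t,\zeta_i(t))\,dt+\sigma_i\,db_i . \tag{2}$$
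Here $w$ is a Wiener process with covariance $Q$, the $b_i$ are standard Brownian motions, and $\sigma_i>0$. The initial state is Gaussian with covariance $\Pi_0$, and we may take its mean to be zero. All these random elements are independent.

**(A2)** $0\le a\le1$.

**(A3)** $M^{-1}(1-\Delta)^{-\beta}\preceq Q\preceq M(1-\Delta)^{-\beta}$ and $0\preceq\Pi_0\preceq M(1-\Delta)^{-\beta}$.

Thus $Q$ is comparable to the Matérn covariance of smoothness $s$, but it need not be translation invariant. The condition $s>0$ says exactly that $Q$ has finite trace.

### 2.4 Kalman–Bucy filter

Let $\Pi(t)$ be the error covariance of the filter. We use its standard reproducing kernel description (see, e.g., [13]). Let $\mathcal K$ be the reproducing kernel Hilbert space of the space-time field $z$. Define $\iota_tf=f(t,\cdot)$ and
$$C_tf=\big(\sigma_i^{-1}f(\cdot,\zeta_i(\cdot))\big)_{i\le m}\in L^2([0,t];\mathbb R^m).$$
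Then
$$\Pi(t)=\iota_t(\mathrm{Id}+C_t^\star C_t)^{-1}\iota_t^\star,\qquad 
\operatorname{Tr}\Pi(t)=\int_{\mathbb T}\sup_{0\ne f\in\mathcal K}\frac{|f(t,x)|^2}{\|f\|_{\mathcal K}^2+\|C_tf\|^2}\,dx. \tag{3}$$
For a centered field that is not Gaussian, the same formulas give the error of the best linear estimator.

Put $\mathcal L=\partial_t+\mathbf v\cdot\nabla-a\Delta$. The space $\mathcal K$ consists of the solutions of $\mathcal Lf=Q^{1/2}g$, $f(0)=\Pi_0^{1/2}g_0$. Its squared norm is the least possible value of $\|g\|^2+\|g_0\|^2$. By (A3),
$$\|f\|_{\mathcal K}^2\gtrsim\|f(0)\|_\beta^2+\int_0^1\|\mathcal Lf\|_\beta^2\,dt, \tag{4}$$
and the reverse inequality holds when $f(0)=0$.

### 2.5 Wavenumber–frequency cells

Expand
$$F(t,x)=\sum_{k\in\mathbb Z^d}\sum_{n\ge0}F_{k,n}e^{2\pi\mathrm ik\cdot x}c_n(t),\qquad c_0=1,\quad c_n=\sqrt2\cos\pi nt\ \ (n\ge1).$$
Assign the index $(k,n)$ to the *cell* $B=(K,W)$, where $K$ and $W$ are the least elements of $\mathbb D$ with $K\ge|k|_\infty$ and $W\ge n$. A cell contains $\asymp K^dW$ indices. Cells with equal $K$ form a *column*, and cells with equal $W$ form a *row*. Let $F_B$ be the part of $F$ in $B$, and define
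$$S_B=\frac{K^{-2\beta}}{(W+aK^2)^2},\qquad P_B=K^dWS_B=\frac{K^{-2s}\,W}{(W+aK^2)^2}.$$
We call $P_B$ the prior variance of the cell. Let $\mathcal X$ be the Hilbert space with norm
$$\|F\|_{\mathcal X}^2=\sum_B\frac{\|F_B\|^2}{S_B}\asymp\int_0^1\Big(\|\partial_tF\|_\beta^2+\|F\|_\beta^2+a^2\|F\|_{\beta+2}^2\Big)dt. \tag{5}$$
Since $\sum_BP_B<\infty$, the series $\sum_BF_B$ converges uniformly for $F\in\mathcal X$. The next lemma compares $\mathcal K$ with $\mathcal X$. Its proof is in Appendix A.

**Lemma 2.1.** *Let (A1)–(A3) hold.*

1. *If $F\in\mathcal X$ and $F(0)=0$, then $f\in\mathcal K$ and $\|f\|_{\mathcal K}\lesssim\|F\|_{\mathcal X}$.*
2. *If $f\in\mathcal K$, then $F(t)=e^{at\Delta}f(0)+F^1(t)$, where $F^1(0)=0$ and $\|f(0)\|_\beta+\|F^1\|_{\mathcal X}\lesssim\|f\|_{\mathcal K}$.*

## 3 Problem formulation

Following [3], we add a mobility cost to the *uncertainty cost* $U=\int_0^1\operatorname{Tr}\Pi(t)\,dt$:
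$$J^*=\inf_{\zeta_i(0),\,p_i}\Big\{U+\sum_{i=1}^m\int_0^1g_i(|p_i(t)|)\,dt\Big\}\quad\text{subject to (1).} \tag{P}$$

**(A4)** Each $g_i:[0,\infty)\to[0,\infty]$ is convex, nondecreasing, and lower semicontinuous, with $g_i(0)=0$.

Examples are the quadratic effort $g_i(r)=\gamma_ir^2$ and a speed limit, for which $g_i$ is zero up to the limit and infinite beyond it.

**Definition 3.1.** Given speeds $V_1,\dots,V_m\ge0$, the cell $B=(K,W)$ is *resolved* if
$$N_B:=\sum_{i=1}^m\min\Big\{W+V_iK,\ \frac{P_B}{\sigma_i^2}\Big\}>K^dW. \tag{6}$$
The set of resolved cells is $\Lambda$, and the *unresolved variance* is
$$E=E(V,\sigma)=\sum_{B\notin\Lambda}P_B. \tag{7}$$

Inequality (6) is a sampling condition. The cell has about $K^dW$ degrees of freedom. A sensor with speed $V_i$ sees the cell as a signal of bandwidth $W+V_iK$, and its noise permits at most $P_B/\sigma_i^2$ useful readings.

The ratio
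$$\frac{N_B}{K^dW}=K^{-d}\sum_i\min\Big\{1+\frac{V_iK}{W},\ \frac{K^{-2s}}{(W+aK^2)^2\sigma_i^2}\Big\} \tag{8}$$
is nonincreasing in $K$ and in $W$, and tends to zero as $K+W\to\infty$. Hence $\Lambda$ is finite, and decreasing either coordinate of a resolved cell gives a resolved cell. Let $W_K$ be the least $W$ with $(K,W)\notin\Lambda$. Summing (7) over each column gives
$$E\asymp\sum_{K\in\mathbb D}\frac{K^{-2s}}{\hat W_K},\qquad\hat W_K=W_K+aK^2. \tag{9}$$

The following lower bound is proved in Appendix B.

**Theorem 3.2.** *Let (A1)–(A3) hold. For all initial locations and all guidance functions with $\int_0^1|p_i|\,dt\le V_i$, we have $U\gtrsim E(V,\sigma)$.*

## 4 Solving optimal guidance using random waypoints

We use the random waypoint model with pauses, known from ad hoc networking [7], in the coordinates that move with the flow.

**Random waypoint guidance.** The sensors act independently. If $V_i=0$, sensor $i$ keeps a uniformly distributed label. Otherwise, let $u_i=V_i/(\sqrt d\,\sup_{t,x}|D\Phi_t(x)|)$. Divide the time axis into *legs* of duration $1/u_i$, with a uniformly random offset. For each leg, toss a fair coin and draw a uniform waypoint in $\mathbb T$.

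- On heads, the label moves to the waypoint at constant velocity along the shortest segment.
- On tails, the label stays where it is.

With legs indexed by $\mathbb Z$, each $\xi_i$ is a stationary process, and $|p_i|\le V_i$ at all times. The rule uses only the flow and the sensor's own speed. It requires no knowledge of $a$, $s$, $Q$, $\Pi_0$, the noise levels, or the other sensors.

**Theorem 4.1.** *Let (A1)–(A3) hold. Random waypoint guidance with speeds $V_1,\dots,V_m$ satisfies $\mathbb E\,U\lesssim E(V,\sigma)$.*

The proof is in Appendix D. Combining the two bounds gives the main result.

**Theorem 4.2.** *Let (A1)–(A4) hold. For every team,*
$$J^*\asymp\inf_{V\in[0,\infty)^m}\Big\{E(V,\sigma)+\sum_{i=1}^mg_i(V_i)\Big\}. \tag{10}$$
*If $V$ comes within a factor two of this infimum, then random waypoint guidance with speeds $V$ has expected cost $\lesssim J^*$. In particular, under speed limits $V_1,\dots,V_m$, we have $J^*\asymp E(V,\sigma)$.*

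*Proof.* Given any guidance, set $V_i=\int_0^1|p_i|\,dt$. Theorem 3.2 and Jensen's inequality give the lower bound in (10). Theorem 4.1 and the bound $|p_i|\le V_i$ give the upper bound and the second assertion. The last assertion holds because $E$ is nonincreasing in each $V_i$. ∎

By Markov's inequality, a single draw of the waypoints has at most twice the expected cost with probability at least $1/2$.

The difficulty in Theorem 4.1 is that all cells reach a sensor through one scalar signal. The error left in each cell therefore acts as noise for the others. The next lemma, proved in Appendix C, turns a self-consistency condition for this noise into a bound on the true covariance.

**Lemma 4.3.** *Let $C_\alpha$ be finitely many uniformly bounded random operators from a Hilbert space $\mathcal H$ to Hilbert spaces $\mathcal Y_\alpha$. Suppose that there are index sets $\mathcal A_\alpha\ni\alpha$ of size at most $n_0$, with $\alpha'\in\mathcal A_\alpha\Leftrightarrow\alpha\in\mathcal A_{\alpha'}$, such that $C_\alpha$ is independent of the family $(C_{\alpha'})_{\alpha'\notin\mathcal A_\alpha}$. For a bounded, positive, boundedly invertible operator $\Gamma$ on $\mathcal H$, put*
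$$D_\alpha(\Gamma)=\mathbb E\,C_\alpha^\star(\mathrm{Id}+C_\alpha\Gamma C_\alpha^\star)^{-1}C_\alpha,\qquad D(\Gamma)=\sum_\alpha D_\alpha(\Gamma).$$
*If*
$$\Gamma^{-1/(1-\delta)}\preceq A\,(\mathrm{Id}+D(\Gamma)) \tag{11}$$
*for some $\delta\in(0,1)$ and $A\ge1$, then*
$$\mathbb E\Big(\mathrm{Id}+\sum_\alpha C_\alpha^\star C_\alpha\Big)^{-1}\preceq C(A,\delta,n_0)\,\Gamma .$$

The idea of treating residual variance as extra noise comes from the learning curve approximations of Sollich and Halees [15]. The proof also uses the concavity of the Kalman update, as in Sinopoli et al. [14].

**Remark 4.4 (Dirichlet boundaries).** The theorems also hold on the box $\Omega=(0,\frac12)^d$ with zero boundary values. In this case $\Delta$ in (A3) is the Dirichlet Laplacian, and $\mathbf v$ must extend to a field satisfying (A1) that commutes with the coordinate reflections.

Indeed, the odd extension of $z$ solves (2) on $\mathbb T$ and satisfies the upper bounds in (A3), which are all that Theorem 4.1 uses. Folding the paths into $\Omega$ preserves their speeds and changes the readings only by known signs. For Theorem 3.2, take $\lambda$ even in Appendix B, use only the cubes in $\Omega$, and extend the test functions oddly.

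## 5 Results for particular teams

In this section $d=2$ and $a=1$. Define three functions by the table below, for $\varepsilon,\gamma\in(0,\frac12]$ and $\eta\ge2$. The corollaries are proved in Appendix E.

| Smoothness | $\mathrm{Noise}(\varepsilon)$ | $\mathrm{Speed}(\eta)$ | $\mathrm{Effort}(\gamma)$ |
|---|---|---|---|
| $0<s<\frac12$ | $\varepsilon^{(2s+2)/(s+3)}$ | $\eta^{-(2s+2)/3}$ | $\gamma^{(s+1)/(s+4)}$ |
| $s=\frac12$ | $\varepsilon^{6/7}$ | $\eta^{-1}\log\eta$ | $\gamma^{1/3}\log^{2/3}(1/\gamma)$ |
| $\frac12<s<1$ | $\varepsilon^{(2s+2)/(s+3)}$ | $\eta^{-1}$ | $\gamma^{1/3}$ |
| $s=1$ | $\varepsilon\log(1/\varepsilon)$ | $\eta^{-1}$ | $\gamma^{1/3}$ |
| $s>1$ | $\varepsilon$ | $\eta^{-1}$ | $\gamma^{1/3}$ |

The two critical values correspond to the exponential covariance ($s=\frac12$) and Whittle's covariance ($s=1$).

### 5.1 Single sensor

**Corollary 5.1.** *For one sensor with noise level $\sigma\le\frac12$ and mobility cost $\gamma\int_0^1|p|^2dt$, where $0<\gamma\le\frac12$,*
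$$J^*\asymp\mathrm{Noise}(\sigma)+\mathrm{Effort}(\gamma).$$

### 5.2 Team of homogeneous sensors

**Corollary 5.2.** *For $m$ sensors with speed limit $V$ and noise level $\sigma\le\sqrt m/2$,*
$$J^*\asymp\mathrm{Noise}(\sigma/\sqrt m)+m^{-s-1}\,\mathrm{Speed}(2+V/\sqrt m).$$

Mobility therefore gives a large gain exactly when $V\gg\sqrt m$ and $\mathrm{Noise}(\sigma/\sqrt m)\ll m^{-s-1}$. The first condition says that a vehicle crosses the gap between sensors faster than diffusion does. The second says that the instruments are precise enough for the gaps to dominate the error.

### 5.3 Team of heterogeneous sensors

Let $J^*(\mathcal T)$ denote the optimal cost of a team $\mathcal T$ of speed-limited sensors.

**Corollary 5.3.** *The inequality*
$$J^*(\mathcal T_1\cup\mathcal T_2)\gtrsim\min\{J^*(\mathcal T_1),J^*(\mathcal T_2)\}$$
*holds for all pairs of teams if and only if $s<\frac12$.*

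*More precisely, let $s\ge\frac12$. Let $\mathcal T_1$ consist of $m\ge3$ passive drifters, and let $\mathcal T_2$ be one vehicle, all with sufficiently small noise. The vehicle's speed can be chosen so that both teams have cost $\asymp m^{-s-1}$, while*
$$J^*(\mathcal T_1\cup\mathcal T_2)\lesssim m^{-s-1}\cdot\begin{cases}m^{1/2-s},&s>\frac12,\\ \log\log m/\log m,&s=\frac12.\end{cases}$$

In this example the drifters track the large scales continuously, and the vehicle fills in the small scales.

## 6 Conclusion

The optimal cost of the guidance problem (P) is determined, up to a constant, by the sampling inequality (6). Independent random waypoint guidance attains this cost for every heterogeneous team. The result gives sharp laws in noise, speed, and team size, and it identifies when mixing sensor types changes the order of the error.

The constants have not been optimized and may be large, so numerical trajectory optimization can still be valuable in practice. Prescribed initial locations, sensor footprints of fixed size, and analytic forcing covariances remain to be treated.

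## A Proof of Lemma 2.1

By (A1), the chain rule, and interpolation, composition with $\Phi_t^{\pm1}$ is uniformly bounded on $H^q$ for $0\le q\le\beta+2$. Put $\Delta_t\varphi=(\Delta(\varphi\circ\Phi_t^{-1}))\circ\Phi_t$. The coefficients of $\Delta_t-\Delta$ are $O(t)$ in $C^{\lceil\beta\rceil}$. Hence
$$(\mathcal Lf)\circ\Phi_t=\partial_tF-a\Delta_tF,\qquad\|(\Delta_t-\Delta)\varphi\|_\beta\lesssim t\|\varphi\|_{\beta+2}. \tag{A.1}$$
Part 1 follows from (A.1), (5), and the reverse of (4).

For part 2 we first show that
$$\mathcal Lf=g,\quad f(0)=0\quad\Longrightarrow\quad\|F\|_{\mathcal X}^2\lesssim\int_0^1\|g\|_\beta^2\,dt. \tag{A.2}$$
The standard commutator estimate gives $|\operatorname{Re}\langle\mathbf v\cdot\nabla\varphi,\varphi\rangle_q|\lesssim\|\varphi\|_q^2$ for $q=\beta,\beta+1$. Pairing the equation with $f$ in $H^\beta$ and applying Gronwall's inequality bounds $\sup_t\|f\|_\beta^2$. Pairing it with $af$ in $H^{\beta+1}$ gives
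$$\frac a2\frac d{dt}\|f\|_{\beta+1}^2+a^2\|f\|_{\beta+2}^2\le Ca\|f\|_{\beta+1}^2+a\|g\|_\beta\|f\|_{\beta+2},$$
which bounds $a^2\int\|f\|_{\beta+2}^2$. Finally, $\partial_tF=(g+a\Delta f)\circ\Phi_t$. This proves (A.2).

Now let $f\in\mathcal K$, $\varphi(t)=e^{at\Delta}f(0)$, and $F^1=F-\varphi$. Then $F^1(0)=0$ and
$$\partial_tF^1-a\Delta_tF^1=(\mathcal Lf)\circ\Phi_t+a(\Delta_t-\Delta)\varphi.$$
The last term has $H^\beta$ norm $\lesssim at\|e^{at\Delta}f(0)\|_{\beta+2}\lesssim\|f(0)\|_\beta$. Part 2 follows from (A.2) and (4). ∎

## B Proof of Theorem 3.2

We apply the classical bump function method [13] at each scale to bound one eigenvalue of $\Pi(t)$. Let $\mu_1(t)\ge\mu_2(t)\ge\cdots$ be the eigenvalues.

Fix $K\in\mathbb D$ and write $\hat W=\hat W_K$. Let $\lambda\ge2$ be an integer to be chosen, and put $\tau=1/(\lambda\hat W)\le\frac12$. Partition $\mathbb T$ into $(\lambda K)^d$ equal cubes. For $t\in[\frac12,1]$, let $\ell_i(t)$ be the length of $\xi_i$ on $[t-\tau,t]$. Let $t_{ij}$ be the time that $\xi_i$ spends in cube $j$ during this interval. Call cube $j$ *watched* if
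$$\sum_i t_{ij}/\sigma_i^2>K^{2s}\hat W .$$

Sensor $i$ meets at most $C(1+\lambda K\ell_i(t))$ cubes, and $\sum_jt_{ij}=\tau\le1/\hat W$. The number of watched cubes is therefore at most
$$\sum_i\sum_j\min\Big\{1,\frac{t_{ij}K^{-2s}}{\hat W\sigma_i^2}\Big\}\le C\sum_i\min\Big\{1+\lambda K\ell_i(t),\ \frac{K^{-2s}}{\hat W^2\sigma_i^2}\Big\}.$$
The average of $\ell_i(t)$ over $[\frac12,1]$ is $\lesssim\tau V_i$. Apply Jensen's inequality, and then (8) at the unresolved cell $(K,W_K)$. The average number of watched cubes is at most $C_1K^d$, where $C_1$ does not depend on $\lambda$.

Choose $\lambda\lesssim1$ with $(\lambda/2)^d\ge2C_1+1$. By Markov's inequality, at least $K^d$ cubes are unwatched for all $t$ in a set of measure at least $\frac14$.

Fix such a $t$. Let $\psi_j$ be a fixed smooth bump of height one, rescaled to lie inside cube $j$. Consider
$$F(t',x)=\Big(1-\frac{|t-t'|}{\tau}\Big)_+\sum_{j\text{ unwatched}}\theta_j\psi_j(x).$$
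We have $\|\sum_j\theta_j\psi_j\|_q^2\lesssim K^{2q-d}|\theta|^2$ for $0\le q\le\beta+2$. For integer orders this follows from the disjoint supports, and the other orders follow by interpolation. Since $F(0)=0$, Lemma 2.1 gives
$$\|f\|_{\mathcal K}^2\lesssim K^{2s}\big(\tau^{-1}+\tau+\tau a^2K^4\big)|\theta|^2\lesssim K^{2s}\hat W|\theta|^2.$$
The cubes are unwatched, so $\|C_tf\|^2\le K^{2s}\hat W|\theta|^2$. Also $\|f(t)\|^2\gtrsim K^{-d}|\theta|^2$. These functions form a space of dimension at least $K^d$. By (3) and the max-min principle,
$$\mu_{K^d}(t)\gtrsim K^{-d-2s}/\hat W_K.$$

Since $\operatorname{Tr}\Pi(t)\ge\frac12\sum_{K\in\mathbb D}K^d\mu_{K^d}(t)$, integrating term by term and using (9) gives $U\gtrsim E$. ∎

## C Proof of Lemma 4.3

In this proof, implied constants depend only on $n_0$. We use three elementary facts.

1. The map $D_\alpha$ reverses order, and $D_\alpha(\lambda H)\succeq\lambda^{-1}D_\alpha(H)$ for $\lambda\ge1$.
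2. By the Woodbury identity, $H-\mathbb E(H^{-1}+C_\alpha^\star C_\alpha)^{-1}=HD_\alpha(H)H$. In particular, $D_\alpha(H)\preceq H^{-1}$.
3. The map $H\mapsto(H^{-1}+C^\star C)^{-1}$ is concave. Indeed, its quadratic form at $\varphi$ equals $\inf_y\{\|y\|^2+\langle\varphi-C^\star y,H(\varphi-C^\star y)\rangle\}$.

**Step 1: a differential inequality.** Let the switches $\eta_\alpha$ be Bernoulli variables with mean $u$, independent of each other and of the $C_\alpha$. Put
$$G=\Big(\mathrm{Id}+\sum_\alpha\eta_\alpha C_\alpha^\star C_\alpha\Big)^{-1},\qquad\bar G(u)=\mathbb E\,G.$$
The operator $\bar G(u)$ is boundedly invertible and is a polynomial in $u$. Its derivative is
$$\bar G'=-\sum_\alpha\Theta_\alpha,\qquad\Theta_\alpha=\mathbb E\big[G|_{\eta_\alpha=0}-G|_{\eta_\alpha=1}\big],$$
and the operator inside the last expectation is nonnegative.

Let $u\le\frac12$. Forcing at most $n_0$ switches to zero multiplies the expectation of a nonnegative operator by at most $2^{n_0}$. Let $G_\alpha$ be $G$ with all switches in $\mathcal A_\alpha$ set to zero. Put $H_\alpha=\mathbb EG_\alpha$ and $Y_\alpha=H_\alpha-\bar G$. Then
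$$\bar G\preceq H_\alpha\preceq2^{n_0}\bar G,\qquad Y_\alpha\preceq2^{n_0}\sum_{\alpha'\in\mathcal A_\alpha}\Theta_{\alpha'}, \tag{C.1}$$
where the last bound follows by turning off the switches one at a time. Since $G_\alpha$ is independent of $C_\alpha$, facts 3 and 2 give
$$2^{n_0}\Theta_\alpha\succeq\mathbb E\big[G_\alpha-(G_\alpha^{-1}+C_\alpha^\star C_\alpha)^{-1}\big]\succeq H_\alpha D_\alpha(H_\alpha)H_\alpha. \tag{C.2}$$
Moreover, $0\preceq Y_\alpha\preceq H_\alpha$, so fact 2 gives
$$Y_\alpha D_\alpha(H_\alpha)Y_\alpha\preceq Y_\alpha H_\alpha^{-1}Y_\alpha\preceq Y_\alpha.$$
Writing $\bar G=H_\alpha-Y_\alpha$ and using (C.1) and (C.2), we obtain
$$\bar GD_\alpha(H_\alpha)\bar G\preceq2H_\alpha D_\alpha(H_\alpha)H_\alpha+2Y_\alpha\lesssim\sum_{\alpha'\in\mathcal A_\alpha}\Theta_{\alpha'}.$$
Fact 1 and (C.1) give $D_\alpha(\bar G)\lesssim D_\alpha(H_\alpha)$. Summing over $\alpha$ yields $\bar GD(\bar G)\bar G\lesssim-\bar G'$. Equivalently, for some $c=c(n_0)\in(0,1]$,
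$$(\bar G^{-1})'\succeq c\,D(\bar G),\qquad0\le u\le\tfrac12. \tag{C.3}$$

**Step 2: comparison with $\Gamma$.** Let $b(u)$ be the largest $b\le1$ such that $\bar G(u)^{-1}\succeq b\,\Gamma^{-1}$. This function is positive, continuous, and nondecreasing. Put $\theta(u)=c\int_0^ub\le1$.

By fact 1, $D(\bar G(u))\succeq b(u)D(\Gamma)$. Integrate (C.3) from $\bar G(0)=\mathrm{Id}$, and use (11) and the inequality $1+x\ge x^{1-\delta}$:
$$\bar G^{-1}\succeq\mathrm{Id}+\theta D(\Gamma)\succeq\frac1{2A}\big(\mathrm{Id}+\theta\,\Gamma^{-1/(1-\delta)}\big)\succeq\frac{\theta^{1-\delta}}{2A}\Gamma^{-1}.$$
Thus $b\ge\theta^{1-\delta}/(2A)$. Since $\theta>0$ for $u>0$, it follows that $(\theta^\delta)'\ge c\delta/(2A)$. Hence $\theta(\frac12)$ and $b(\frac12)$ are bounded below in terms of $A,\delta,n_0$. Finally, $\bar G(1)\preceq\bar G(\frac12)\preceq b(\frac12)^{-1}\Gamma$. ∎

## D Proof of Theorem 4.1

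### D.1 Reduction to the space $\mathcal X$

For paths $\xi=(\xi_i)$, define
$$\mathcal E(\xi)=\int_{\mathbb T}\sup_{0\ne F\in\mathcal X}\frac{|F(1,x)|^2}{\|F\|_{\mathcal X}^2+\sum_i\sigma_i^{-2}\int_0^1|F(t,\xi_i(t))|^2dt}\,dx .$$
We claim that
$$\mathbb E\,U\lesssim\mathbb E\,\mathcal E(\xi). \tag{D.1}$$

Let $Z(t,x)=z(t,\Phi_t(x))$ for $t\ge0$, and $Z=0$ for $t<0$. Let $\bar Z(t)=Z(t-\tau)$, where the delay $\tau$ is uniform on $[0,1]$ and independent of everything else. The covariance kernel of $\bar Z$ is the average of the delayed kernels. Its reproducing kernel space therefore consists of the functions
$$\bar F(t)=\int_0^tF^\tau(t-\tau)\,d\tau,\qquad f^\tau\in\mathcal K,$$
and the squared norm is the infimum of $\int_0^1\|f^\tau\|_{\mathcal K}^2d\tau$ over such representations.

Split each $F^\tau$ by Lemma 2.1(2). The first parts integrate to $\int_0^te^{a(t-\tau)\Delta}f^\tau(0)\,d\tau$, which is controlled by (A.2) with $\mathbf v=0$. The second parts vanish at time zero, so delaying them does not increase the integral in (5). Hence $\|\bar F\|_{\mathcal X}^2\lesssim\int\|f^\tau\|_{\mathcal K}^2d\tau$. By (3), some linear estimator of $\bar Z(1)$ from noisy readings along $\xi$ has mean-square error $\lesssim\mathcal E(\xi)$.

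Given $\tau$, this estimator estimates $Z(1-\tau)$ from readings along $\xi(\tau+\cdot)$ and from independent noise. Its conditional error is thus $\gtrsim\operatorname{Tr}\Pi(1-\tau)$, computed for the paths $\xi(\tau+\cdot)$. These paths have the same law as $\xi$. Averaging over $\xi$ and $\tau$ proves (D.1).

### D.2 Blocks of observations

From now on, condition on the offsets of the legs. For sensor $i$, let $L$ be the least element of $\mathbb D$ with $L\ge2\max\{1,u_i\}$, where $u_i=0$ if $V_i=0$. Then $L\asymp1+V_i$. Consider the intervals
$$I=\big[(j-1)/L,\ (j+1)/L\big],\qquad1\le j<L.$$
Almost every time lies in at most two of them. Any two times in $[0,1]$ at distance at most $1/L$ lie in a common one. Each $I$ lies in two consecutive legs, say legs $n$ and $n+1$. Define two disjoint events.

- *Resting:* the coins of legs $n-1,n,n+1$ are heads, tails, tails.
- *Moving:* these three coins are heads, and the displacements of legs $n$ and $n+1$ have first coordinates of modulus at least $\frac14$.

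Their probabilities are $\frac18$ and $\frac1{32}$. If $V_i=0$, there is only the resting event, and it has probability one. Given either event, the label at the start of leg $n$ is uniform and independent of the displacements.

A *block* $\alpha$ consists of a sensor, an interval, and one of these events. Define $C_\alpha:\mathcal X\to L^2(I)$ by
$$C_\alpha F=\mathbf 1_{\rm event}\,(\sqrt2\sigma_i)^{-1}F(\cdot,\xi_i(\cdot)).$$
The operator $C_\alpha$ depends only on the coins and waypoints of three legs, and each leg enters a bounded number of blocks. The independence hypothesis of Lemma 4.3 therefore holds with an absolute constant $n_0$. Also,
$$\sum_\alpha\|C_\alpha F\|^2\le\sum_i\sigma_i^{-2}\int_0^1|F(t,\xi_i(t))|^2dt. \tag{D.2}$$

### D.3 Information carried by the blocks

Fix $\epsilon\in(0,1)$, with $\epsilon>2s/d$ if $2s<d$. Then fix $\delta\in(0,1)$ such that
$$(2s+3)\delta<(d-\epsilon)(1-\delta). \tag{D.3}$$
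Both numbers depend only on $d$ and $s$.

Let $\Gamma$ act on $\mathcal X$ by multiplying each $F_B$ by a number $\Gamma_B\le1$, where $\inf_B\Gamma_B>0$. Put $e_B=P_B\Gamma_B$ and $\tilde E=\sum_Be_B$. With $\phi(x)=\min\{x,1/x\}^\epsilon$, define for $\nu,\kappa>0$
$$R(\nu)=\max_{W\in\mathbb D}\phi(\nu/W)\sum_Ke_{(K,W)},\qquad T(\kappa)=\max_{K\in\mathbb D}\phi(\kappa/K)\sum_We_{(K,W)}.$$
These are frequency envelopes, in the sense of Tao [16], of the row and column sums. They satisfy
$$R,T\le\tilde E,\qquad\sum_{W\in\mathbb D}R(W)+\sum_{K\in\mathbb D}T(K)\lesssim\tilde E,\qquad R(\nu)\ge\phi(\nu/\nu')R(\nu'), \tag{D.4}$$
and the last inequality also holds for $T$. Define
$$h_i^0(\nu)=\Big(\sigma_i^2+\frac{R(\nu)}\nu\Big)^{-1},\qquad h_i^1(\nu)=\Big(\sigma_i^2+\frac{R(\nu)+T(\nu/V_i)}\nu\Big)^{-1},$$
the latter for $V_i>0$. By (D.4), each of these functions satisfies
$$h(\nu)\le h(\lambda\nu)\le\lambda^{1+\epsilon}h(\nu)\qquad(\lambda\ge1). \tag{D.5}$$
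Finally, put
$$\rho^0(W)=\sum_{i:\,V_i\le2W}h_i^0(W),\qquad\rho_B=\rho^0(W)+\sum_{i:\,V_i>0}h_i^1(V_iK).$$

**Lemma D.1.** *For all $F\in\mathcal X$, we have $\langle F,D(\Gamma)F\rangle_{\mathcal X}\gtrsim\sum_B\rho_B\|F_B\|^2$.*

*Proof.* Fix a sensor and one of the two kinds of event, and drop the index $i$. In the resting case, put $h=h^0$ and $\nu_B=W$. In the moving case, put $h=h^1$ and $\nu_B=\max\{W,VK\}$. Call the resting case with $V>2$ *exceptional*. In all other cases, $\nu_B\gtrsim L$ for every $B$.

For $y\in L^2(I)$, let $y_l$ be its coefficients in the orthonormal cosine basis of $I$. The frequencies are $\omega_l=\pi lL/2$ for $l\ge1$, and we set $\omega_0=L$. Define
$$\mathcal Q(y)=\sum_lh(\omega_l)|y_l|^2 .$$
Here and in Step 1, the index $l=0$ is omitted in the exceptional case.

**Step 1: restriction to the path.** We show that, on the event,
$$\mathcal Q\big(g(\cdot,\xi(\cdot))\big)\lesssim\langle g,\Gamma^{-1}g\rangle_{\mathcal X}\qquad(g\in\mathcal X). \tag{D.6}$$
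Let $y_B(t)=g_B(t,\xi(t))$. Cauchy–Schwarz in $k$ gives
$$\|y_B\|^2\le\int_0^1\sup_x|g_B(t,x)|^2dt\lesssim K^d\|g_B\|^2.$$
In the moving case, the first coordinate has speed $\gtrsim V$ and travels at most $\frac12$ on each leg. Using it as the variable of integration gives also
$$\|y_B\|^2\lesssim\frac1V\int_0^1\sup_{t,x_2,\dots,x_d}|g_B(t,x)|^2dx_1\lesssim\frac{WK^{d-1}}V\|g_B\|^2.$$
So $\|y_B\|^2\lesssim K^dW\nu_B^{-1}\|g_B\|^2$ in both cases. The same bound applies to $\partial_tg_B$ and $\nabla g_B$, and therefore $\|\dot y_B\|^2\lesssim K^dW\nu_B\|g_B\|^2$. It follows that
$$\sum_l\frac{\nu_B^2+\omega_l^2}{e_B\nu_B}|(y_B)_l|^2\lesssim\frac{K^dW}{e_B}\|g_B\|^2=\frac{\|g_B\|^2}{S_B\Gamma_B}. \tag{D.7}$$
For every $\omega>0$,
$$\sum_B\frac{e_B\nu_B}{\nu_B^2+\omega^2}\le\frac1\omega\sum_Be_B\min\Big\{\frac\omega{\nu_B},\frac{\nu_B}\omega\Big\}\lesssim\frac1{h(\omega)}. \tag{D.8}$$
For the last inequality, sum the cells with $\nu_B=W$ by rows and the other cells by columns. Then use the definitions of $R$ and $T$, and $\epsilon<1$. Applying Cauchy–Schwarz to $\sum_B(y_B)_l$, with (D.7) and (D.8), proves (D.6).

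**Step 2: a variational bound.** We have the identity
$$\langle C_\alpha F,(\mathrm{Id}+C_\alpha\Gamma C_\alpha^\star)^{-1}C_\alpha F\rangle=\min_{g\in\mathcal X}\big\{\langle g,\Gamma^{-1}g\rangle_{\mathcal X}+\|C_\alpha(F-g)\|^2\big\}.$$
Write $F=g+(F-g)$. Apply (D.6) to the first term, and $\mathcal Q(y)\le\sigma^{-2}\|y\|^2$ to the second. This gives
$$\langle F,D_\alpha(\Gamma)F\rangle_{\mathcal X}\gtrsim\mathbb E\big[\mathcal Q(y)\mid\text{event}\big],\qquad y(t)=F(t,\xi(t)). \tag{D.9}$$

**Step 3: differences.** For dyadic $\nu\ge L$, put
$$\mathcal M_\nu(y;I)=\nu\iint_{t,t'\in I,\ |t-t'|\le1/\nu}|y(t)-y(t')|^2dt\,dt'.$$
Even reflection and Parseval's identity give
$$\mathcal M_\nu(y;I)\asymp\sum_{l\ge1}\min\{1,\omega_l^2/\nu^2\}|y_l|^2 .$$
The same holds on $[0,1]$, with the frequencies $\pi n$. Let $w_L=h(L)$, and $w_\nu=h(\nu)-h(\nu/2)\ge0$ for dyadic $\nu>L$. By (D.5) and $\epsilon<1$,
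$$\sum_{\nu\ge L}w_\nu\min\{1,\omega^2/\nu^2\}\asymp h(\omega)\qquad(\omega\gtrsim L). \tag{D.10}$$
Hence
$$\mathcal Q(y)\gtrsim\sum_{\nu\ge L}w_\nu\mathcal M_\nu(y;I)+\big[h(L)\|y\|_{L^2(I)}^2\big], \tag{D.11}$$
where the bracketed term is omitted in the exceptional case.

**Step 4: averaging.** Write $F=\sum_kF_k(t)e^{2\pi\mathrm ik\cdot x}$. Expectations in this step are conditional on the event. The starting label is uniform, so different $k$ are orthogonal:
$$\mathbb E|y(t)|^2=\sum_k|F_k(t)|^2,$$
$$\mathbb E|y(t)-y(t')|^2=\sum_k\mathbb E\big|F_k(t)-F_k(t')e^{2\pi\mathrm ik\cdot(\xi(t')-\xi(t))}\big|^2. \tag{D.12}$$
Insert (D.11) into (D.9) and sum over the intervals $I$.

In the resting case, the exponential in (D.12) equals one. The sum is therefore
$$\gtrsim\sum_k\Big(\sum_{\nu\ge L}w_\nu\mathcal M_\nu(F_k;[0,1])+\big[h(L)\|F_k\|^2\big]\Big).$$
If $V\le2W$ and $n\ge1$, then $n\gtrsim L$, and (D.10) shows that $|F_{k,n}|^2$ receives weight $\gtrsim h(W)$. If $V\le2W$ and $n=0$, then $W=1$ and $V\le2$, so the bracketed term supplies this weight.

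In the moving case, the two displacements are independent and uniform on $\{x\in[-\frac12,\frac12]^d:|x_1|\ge\frac14\}$. This law has a density, so its characteristic function $\chi$ satisfies $1-|\chi(\omega)|\gtrsim\min\{1,|\omega|^2\}$. One of the two legs contains at least half of the interval between $t$ and $t'$. The $k$th term of (D.12) is therefore
$$\gtrsim\min\{1,V^2|k|^2|t-t'|^2\}\,|F_k(t)|^2.$$
Each dyadic $\nu\in[L,V|k|]$ thus contributes $\gtrsim w_\nu\|F_k\|^2$. Together with the bracketed term, $\|F_k\|^2$ receives weight $\gtrsim h(\max\{L,V|k|\})\gtrsim h(VK)$.

Summing over the sensors and the two kinds of event proves the lemma. ∎

### D.4 Choice of $\Gamma$

We choose $\Gamma$ so that
$$\Gamma_B=(1+S_B\rho_B)^{-(1-\delta)}\quad\text{for every }B. \tag{D.13}$$
The right side is a nondecreasing function of the family $(\Gamma_B)$. It lies between $(1+2\sum_i\sigma_i^{-2})^{-1}$ and $1$. Iteration from $\Gamma\equiv1$ therefore decreases to a limit. Since $\sum_BP_B<\infty$, dominated convergence shows that the limit solves (D.13).

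By Lemma D.1, this $\Gamma$ satisfies (11) with $A\lesssim1$. Apply Lemma 4.3 and evaluate both sides at the representer in $\mathcal X$ of $F\mapsto F(1,x)$. With (D.2), this gives
$$\mathbb E\,\mathcal E(\xi)\lesssim\sum_BK^dWS_B\Gamma_B=\tilde E.$$
In view of (D.1), the next lemma completes the proof of Theorem 4.1.

### D.5 Summation over the cells

**Lemma D.2.** *The solution of (D.13) satisfies $\tilde E\lesssim E$.*

*Proof.* Call sensor $i$ *slow* for $B=(K,W)$ if $V_iK\le W$, and *fast* otherwise. Define $x_B$ by
$$\frac{K^dW}{x_B}=\sum_{i\text{ slow}}h_i^0(W)+\sum_{i\text{ fast}}h_i^1(V_iK). \tag{D.14}$$
The right side is at most $\rho_B$, so (D.13) gives $e_B\le P_B^\delta x_B^{1-\delta}$.

**Step 1: reduction to the rim.** The *rim* is $\partial\Lambda=\{B\in\Lambda:2B\notin\Lambda\}$. Since $P_B\lesssim P_{2B}$, we have $\sum_{\partial\Lambda}P_B\lesssim E$.

Every resolved cell has the form $B/\lambda$, with $B\in\partial\Lambda$ and $\lambda\in\mathbb D$. The cells $B$ and $B/\lambda$ have the same slow sensors, so (D.5) gives $x_{B/\lambda}\le\lambda^{\epsilon-d}x_B$. Also $P_{B/\lambda}\le\lambda^{2s+3}P_B$. By (D.3), the sum over $\lambda$ converges. The unresolved cells contribute at most $E$ to $\tilde E$, so
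$$\tilde E\lesssim E+\sum_{B\in\partial\Lambda}P_B^\delta x_B^{1-\delta}.$$
Since $\tilde E<\infty$, it suffices to prove
$$\sum_{B\in\partial\Lambda}P_B^\delta x_B^{1-\delta}\lesssim E+E^\delta\tilde E^{1-\delta}. \tag{D.15}$$

**Step 2: three properties of the rim.** First, no rim cell is at least twice another rim cell in both coordinates. Distinct rim cells therefore have distinct ratios $W/K$. As this ratio decreases along the rim, $K$ is nondecreasing and $W$ is nonincreasing.

Second, in a fixed row or column, $P_B$ falls in each dyadic range a bounded number of times. So $\sum P_B^\delta\lesssim\max P_B^\delta$ over any subset of a row or column. Hölder's inequality and (D.4) then give
$$\sum_{B\in\partial\Lambda}P_B^\delta X_B^{1-\delta}\lesssim E+E^\delta\tilde E^{1-\delta},\qquad X_B:=P_B+R(W)+T(K)+\tilde EK^{-\epsilon}. \tag{D.16}$$

Third, for a rim cell put $\nu_i=\max\{W,V_iK\}$ and $n_i=\min\{\nu_i,P_B/\sigma_i^2\}$. By (6), and for every $X\ge0$,
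$$\sum_in_i>\tfrac12K^dW,\qquad\Big(\sigma_i^2+\frac X{\nu_i}\Big)^{-1}\ge\frac{n_i}{P_B+X}. \tag{D.17}$$

**Step 3: rim cells with $W<aK^2$.** Taking $X=2\tilde E$ in (D.17) gives $x_B\lesssim P_B+\tilde E$. For these cells, $P_B\asymp a^{-2}K^{-2s-3}(W/K)$, which decreases geometrically along the rim. Hence $\sum P_B^\delta\lesssim E^\delta$, and these cells satisfy (D.15).

In the remaining steps $W\ge aK^2$, so that $P_B\asymp K^{-2s}/W$.

**Step 4: the case $2s\ge d$.** If $\sum_{\rm slow}n_i\ge K^dW/4$, then (D.17) gives $x_B\lesssim P_B+R(W)\le X_B$, and (D.16) applies. For all other rim cells, $\sum_{\rm fast}n_i\ge K^dW/4$. Group these cells according to the power of two $e$ for which $e\le P_B<2e$.

In one group, let $(K_0,W_0)$ have the largest ratio $W/K$. Any member has the form $B=(\lambda K_0,W)$ with $\lambda\in\mathbb D$ and $W\le W_0$. Each $\lambda$ occurs a bounded number of times. Since $2s\ge d$,
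$$K^dW\asymp K^{d-2s}/e\lesssim K_0^dW_0.$$
A sensor that is fast for $(K_0,W_0)$ is also fast for $B$, and
$$h_i^1(V_iK)\ge\Big(\sigma_i^2+\frac{2\tilde E/\lambda}{V_iK_0}\Big)^{-1}.$$
Applying (D.17) at $(K_0,W_0)$ gives $x_B\lesssim e+\tilde E/\lambda$. The group thus contributes $\lesssim\sum_{\rm group}P_B+e^\delta\tilde E^{1-\delta}$. Summing over the powers of two $e\lesssim E$ proves (D.15).

**Step 5: the case $2s<d$.** By (D.16), it suffices to show $x_B\lesssim X_B$. The obstacle is that $R(V_iK)$ may be much larger than $X_B$ for a fast sensor. We show that such sensors supply only a small part of $\sum_in_i$.

We first bound a row sum. Fix $W'\in\mathbb D$ with $\rho^0(W')>0$, and define $K_1$ by $K_1^{2\beta}=\rho^0(W')/W'^2$. For each cell $B'=(K',W')$ we have $S_{B'}\le K'^{-2\beta}W'^{-2}$, so (D.13) gives
$$e_{B'}\le\frac{K'^{-2s}}{W'}\min\big\{1,(K'/K_1)^{2\beta(1-\delta)}\big\}.$$
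By (D.3), $2\beta(1-\delta)>2s$. Summing over $K'$ yields
$$W'\sum_{K'}e_{(K',W')}\lesssim K_1^{-2s}=\big(W'^2/\rho^0(W')\big)^{s/\beta}. \tag{D.18}$$

Now fix the rim cell $B=(K,W)$ and a constant $C_0\ge1$. Put a fast sensor in class $\nu\in\mathbb D$ if $\nu\le V_iK<2\nu$. Then $\nu\ge W$. Call the sensor *jammed* if
$$R(\nu)>C_0X_B\quad\text{and}\quad\sigma_i^2\le R(\nu)/\nu.$$

Suppose class $\nu$ has $m_\nu\ge1$ jammed sensors. Let $W'$ attain the maximum that defines $R(\nu)$, and let $r$ be the sum of row $W'$. Then $R(\nu)=\phi(\nu/W')r$, and the last inequality of (D.4) gives $R(W')=r$.

We have $W'>W$, since otherwise $R(\nu)\le R(W)\le X_B$. We also have $W'>\nu/K$, since otherwise $R(\nu)\le\tilde EK^{-\epsilon}\le X_B$. The jammed sensors of this class therefore satisfy $V_i\le2W'$ and enter $\rho^0(W')$. Each has $h_i^0(W')\ge\min\{\nu,W'\}/(2r)$. Hence (D.18) gives
$$(W'r)^{\beta/s}\lesssim\frac{W'r}{m_\nu}\max\{1,W'/\nu\}.$$
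Since $\beta/s-1=d/(2s)>1$, it follows that $m_\nu\lesssim(\min\{\nu,W'\}\,r)^{-d/(2s)}$. Considering $W'\ge\nu$ and $W<W'<\nu$ separately, we find
$$\min\{\nu,W'\}\,r\ge W(\nu/W)^\epsilon R(\nu)\gtrsim C_0K^{-2s}(\nu/W)^\epsilon.$$
Thus $m_\nu\lesssim C_0^{-d/(2s)}K^d(\nu/W)^{-\epsilon d/(2s)}$, with a constant independent of $C_0$. Since $\epsilon d/(2s)>1$, we can fix $C_0\lesssim1$ so large that
$$\sum_{i\text{ jammed}}n_i\le\sum_{\nu\ge W}2\nu m_\nu\le\tfrac14K^dW.$$

Every other sensor contributes $\gtrsim(\sigma_i^2+X_B/\nu_i)^{-1}$ to (D.14). For a slow sensor this is immediate. For a fast sensor it follows from $R(V_iK)\le2R(\nu)$, because either $R(\nu)\le C_0X_B$ or $R(\nu)/\nu<\sigma_i^2$. Now (D.17) gives $x_B\lesssim X_B$, which proves (D.15). ∎

## E Proofs of the corollaries

*Proof of Corollary 5.2.* Put $\varepsilon=\sigma/\sqrt m$. By (8), a cell is unresolved if and only if
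$$W+K^2\ge K^{-s-1}/\varepsilon\qquad\text{or}\qquad m(1+VK/W)\le K^2.$$
The second condition requires $K^2\ge m$ and $W\ge mV/K$. It holds whenever $K^2\ge2m$ and $W\ge2mV/K$. Summing each column gives
$$E\asymp\sum_{K\in\mathbb D}\min\{K^{-2s-2},\varepsilon K^{1-s}\}+\sum_{K\in\mathbb D,\ K^2\ge m}\min\Big\{K^{-2s-2},\frac{K^{1-2s}}{mV}\Big\}.$$
The two sums are piecewise geometric, with crossovers at $K^{s+3}=1/\varepsilon$ and $K^3=mV$. Evaluating them gives the stated terms. ∎

*Proof of Corollary 5.1.* By (10) and the preceding computation with $m=1$,
$$J^*\asymp\mathrm{Noise}(\sigma)+\inf_{V\ge0}\{\mathrm{Speed}(2+V)+\gamma V^2\}.$$
Balancing the two terms in the infimum gives $\mathrm{Effort}(\gamma)$. ∎

*Proof of Corollary 5.3.* Let $s<\frac12$. Let $n(K)$ be the ratio (8) at the cell $(K,K^2)$, and let $K_*$ be the least $K\in\mathbb D$ with $n(K)\le1$. We claim that $E\asymp K_*^{-2s-2}$.

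The unresolved cell $(K_*,K_*^2)$ gives the lower bound. The columns $K\ge K_*$ contribute $\lesssim K_*^{-2s-2}$. Any other column has the form $K_1/\lambda$, where $K_1=K_*/2$ and $\lambda\in\mathbb D$. The ratio (8) at $(K_1/\lambda,\lambda K_1^2)$ is at least $n(K_1)>1$. That column therefore contributes $\lesssim\lambda^{2s-1}K_1^{-2s-2}$, which is summable in $\lambda$. This proves the claim.

The function $n$ is additive over teams, and $n(2K)\le n(K)/4$. Merging two teams thus at most doubles the larger of their values of $K_*$, and the inequality follows.

Now let $s\ge\frac12$. Give the vehicle speed $V=m^{s+1}$ if $s>\frac12$, and $V=m^{3/2}\log m$ if $s=\frac12$. By Corollary 5.2, both teams have cost $\asymp m^{-s-1}$ when the noise is small enough. For the union, let all noise levels tend to zero. A cell that remains unresolved must satisfy $K^2>m$ and $W\ge V/K$. By dominated convergence, for small enough noise,
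$$J^*(\mathcal T_1\cup\mathcal T_2)\lesssim\sum_{K\in\mathbb D,\ K^2>m}\min\{K^{-2s-2},K^{1-2s}/V\}.$$
This sum is $\lesssim m^{1/2-s}/V$ for $s>\frac12$, and $\lesssim(\log\log m)/V$ for $s=\frac12$. ∎

## References

[1] A. Bensoussan. Optimization of sensors' location in a distributed filtering problem. In *Stability of Stochastic Dynamical Systems*. Springer, 1972.

[2] J. A. Burns and C. N. Rautenberg. The infinite-dimensional optimal filtering problem with mobile and stationary sensor networks. *Numer. Funct. Anal. Optim.*, 36, 2015.

[3] S. Cheng and D. A. Paley. Optimal guidance and estimation of a 2D diffusion-advection process by a team of mobile sensors. *Automatica*, 137, 2022.

[4] M. A. Demetriou and I. I. Hussein. Estimation of spatially distributed processes using mobile spatially distributed sensor network. *SIAM J. Control Optim.*, 48, 2009.

[5] S. Dutta, N. Wilde, P. Tokekar, and S. L. Smith. Approximation algorithms for robot tours in random fields with guaranteed estimation accuracy. arXiv:2210.08107.

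[6] K. Gröchenig, J. L. Romero, J. Unnikrishnan, and M. Vetterli. On minimal trajectories for mobile sampling of bandlimited fields. arXiv:1312.7794.

[7] D. B. Johnson and D. A. Maltz. Dynamic source routing in ad hoc wireless networks. In *Mobile Computing*. Kluwer, 1996.

[8] D. Krieg and M. Sonnleitner. Random points are optimal for the approximation of Sobolev functions. arXiv:2009.11275.

[9] J. Le Ny, E. Feron, and M. A. Dahleh. Scheduling continuous-time Kalman filters. *IEEE Trans. Automat. Control*, 56, 2011.

[10] N. E. Leonard, D. A. Paley, F. Lekien, R. Sepulchre, D. M. Fratantoni, and R. E. Davis. Collective motion, sensor networks, and ocean sampling. *Proc. IEEE*, 95, 2007.

[11] J. N. Neuberger, A. Alexanderian, B. van Bloemen Waanders, and A. Attia. Path-OED for infinite-dimensional Bayesian linear inverse problems governed by PDEs. arXiv:2601.15168.

[12] C. Rastogi and A. Kumar. Mobile sensing of two-dimensional bandlimited fields on random paths. arXiv:1711.04114.

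[13] K. Ritter. *Average-Case Analysis of Numerical Problems*. Springer, 2000.

[14] B. Sinopoli, L. Schenato, M. Franceschetti, K. Poolla, M. I. Jordan, and S. S. Sastry. Kalman filtering with intermittent observations. *IEEE Trans. Automat. Control*, 49, 2004.

[15] P. Sollich and A. Halees. Learning curves for Gaussian process regression: approximations and bounds. *Neural Comput.*, 14, 2002.

[16] T. Tao. Global regularity of wave maps I. Small critical Sobolev norm in high dimension. *Int. Math. Res. Not.*, 2001.

[17] J. Unnikrishnan and M. Vetterli. Sampling and reconstruction of spatial fields using mobile sensors. arXiv:1211.0135.

[18] X. Wang, D. R. Agrawal, and D. Panagou. Kalman-Bucy filtering with randomized sensing: fundamental limits and sensor network design for field estimation. arXiv:2511.03740.

[19] M. Zhang and K. Morris. Sensor choice for minimum error variance estimation. *IEEE Trans. Automat. Control*, 63, 2018.
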